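\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\bx}{\mathbf x}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On the Projective Normality of Adjoint Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle on a smooth complex projective variety $X$ of dimension $n\ge 2$. The pairs with $H^1(\OO_X)=0$ for which $K_X+(n-1)L$ is not normally generated are classified. They form four families of surfaces. In particular, Reye congruences are the only regular varieties with an adjoint embedding that is not projectively normal. Normal generation is also proved for a class of irregular varieties of dimension at least three.
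\end{abstract}

\maketitle

\section{Introduction}

Noether's theorem says that a canonically embedded curve is projectively normal. For a smooth $n$-fold $X$ with a very ample line bundle $L$, the counterpart of the canonical bundle of a curve is the adjunction bundle
$$M=K_X+(n-1)L,$$
which restricts to the canonical bundle on the curve sections. Sommese and Van de Ven \cite{SV} determined when $M$ is spanned and when it is very ample. Its projective normality is less well understood. The general criteria for $K_X+aL$ of Andreatta and Sommese \cite{AS}, Bertram, Ein and Lazarsfeld \cite{BEL} and Ein and Lazarsfeld \cite{EL} stop at $a=n$. Bangere and Lacini \cite{BL} reached $a=n+1$ for $L$ ample and spanned, while Caucci and Park \cite{CP} showed that Mukai's conjectural bound for $L$ merely ample is false.

For $a=n-1$ there are exceptions, and Andreatta, Ein and Lazarsfeld asked for their classification: for which $(X,L)$ is $M$ very ample but not normally generated? An account of this problem, and of the examples of degree ten found by Andreatta and Ballico, is given by Besana and Di Rocco \cite{BD}. They searched for further examples among the surfaces of degree nine and were left with one candidate, which is irregular.

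Here the problem is solved for regular varieties of every dimension and degree. Very ampleness of $M$ is not assumed (see \ref{notation} for notation).

\begin{theo}\label{main}
Let $L$ be very ample on a smooth projective variety $X$ of dimension $n\ge2$ with $H^1(\OO_X)=0$. The ring $\bigoplus_{j\ge0}H^0(jM)$ is generated in degree one unless $n=2$ and $(X,L)$ appears in the table below. For the pairs in the table it is not.
\begin{center}\small\upshape
\begin{tabular}{|c|c|c|c|c|}\hline
$\PP^N$&$d$&$X$&$L$&Map given by $|M|$\\ \hline\hline
$\PP^6$&$9$&del Pezzo, $K^2=1$&$-3K_X$&degree $2$ onto a quadric cone\\ \hline
$\PP^6$&$8$&del Pezzo $S_0$, $K^2=2$&$-2K_{S_0}$&degree $2$ onto $\PP^2$\\ \hline
$\PP^5$&$7$&$Bl_pS_0$&$-2K_{S_0}-E_p$&degree $2$ onto $\PP^2$\\ \hline
$\PP^5$&$10$&Enriques&Cayley polarization&embedding\\ \hline
\end{tabular}
\end{center}
\end{theo}

A very ample $L$ of degree ten on an Enriques surface is a \emph{Cayley polarization} if the image of the embedding given by $|K+L|$ lies on a quadric. That image is then a \emph{Reye congruence}. These surfaces are classical, see \cite{CV}, \cite{DR}. The first three pairs are among the exceptions of \cite{SV}.

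\begin{cor}
If $X$ is regular and $K_X+(n-1)L$ is very ample, the adjoint embedding is projectively normal unless its image is a Reye congruence.
\end{cor}

In dimension at least three, regularity can be relaxed.

\begin{theo}\label{irregular}
Let $n\ge3$ and let $M$ be big. Assume that the Albanese image of $X$ is not a curve, and that the cup product $H^0(L)\otimes H^1(\OO_X)\to H^1(L)$ is zero, as happens if $H^1(L)=0$. Then $M$ is normally generated.
\end{theo}

The other irregular varieties are not classified here; see Section \ref{open}.

Two arguments are used. For $n\ge3$, the method of blowing up a diagonal and applying a vanishing theorem \cite{BEL} is moved from $X\times X$ to the ruled join of $X$ with itself, familiar from the connectedness theorem. It then needs only about half as much positivity. For surfaces, a duality computation shows that the failure of quadratic normality is measured by the double curve of a general inner projection to $\PP^4$. Comparison with the inner projection to $\PP^5$ produces a quartic singular along the surface, and its Hessian is a section of $-2K$. The model for this argument is the description of the trisecants of Enriques surfaces by Conte and Verra \cite{CV}.

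\section{Background material}

\subsection{NOTATION}\label{notation}
The ground field is $\CC$. Except in Section \ref{small}, $X\subset\PP^N$ is smooth, connected, and embedded by the complete system $|L|$. A surface is denoted by $S$. We put
$$d=L^n,\qquad U=H^0(L),\qquad V=H^0(M).$$
A dot between spaces of sections denotes the span of the products, and $V^2=V\cdot V$. The bundle $M$ is \emph{normally generated} if its section ring is generated by $V$. The embedded tangent space at $x$ is $T_x$, and $\spn{\ }$ is the linear span. For a finite set $Z\subset X$, the blow up along $Z$ is $X_Z$, with exceptional divisors $E_p$, and $L_Z=L-\sum E_p$. Pull-backs are not marked. Thus $K_{X_Z}+(n-1)L_Z=M$.

By \cite{SV}, $M$ is spanned unless $X$ is a linear space, a quadric, the Veronese surface or a scroll over a curve. In those cases no positive multiple of $M$ has a section and there is nothing to prove. \emph{We therefore assume that $M$ is spanned.} The Kodaira and Kawamata--Viehweg vanishing theorems and Terracini's lemma are used freely.

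\subsection{KOSZUL COHOMOLOGY}
\begin{theo}[{\cite[4.e.1 and 3.c.1]{G}}]\label{green}
\leavevmode
\begin{enumerate}
\item[i)] Let $A,B$ be line bundles on a smooth connected curve and let $W\subset H^0(A)$ be base point free. If $h^1(B-A)\le\dim W-2$, then $W\cdot H^0(B)=H^0(A+B)$.
\item[ii)] If $S\subset\PP^N$ has $d\ge N+1$ and $K_{N-3,1}(S,L)\ne0$, then $S$ lies on a threefold of minimal degree.
\end{enumerate}
\end{theo}

A threefold of minimal degree in $\PP^N$, $N\ge4$, is a smooth quadric, the cone over the Veronese surface, or a possibly singular rational normal scroll \cite{EH}.

\subsection{SECANTS AND TANGENTS}
\begin{theo}\label{classical}
Let $Y\subset\PP^N$ be an irreducible nondegenerate variety.
\begin{enumerate}
\item[a)] (Trisecant lemma.) The span of $t\le\operatorname{codim}Y$ general points of $Y$ meets $Y$, as a scheme, in these points only.
\item[b)] (Severi.) If $Y$ is a smooth surface other than the Veronese surface and $N\ge5$, then two general tangent planes are disjoint.
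\item[c)] (\cite[1.3 and 1.4]{CC}.) Let $Y$ be a smooth surface and $N\ge6$. The general hyperplane tangent at two general points is tangent nowhere else, unless $Y$ lies on the cone in $\PP^6$ over the Veronese surface or on a cone over a curve with vertex a line.
\item[d)] (Fulton--Hansen, \cite[3.4]{La}.) If $Y$ is smooth and $\dim\Sec Y\le2\dim Y$, then the tangent spaces of $Y$ fill $\Sec Y$.
\item[e)] (Zak, Barth, \cite[Ch. 3]{La}.) A smooth threefold has $\dim\Sec Y\ge6$ if $N\ge6$, and is regular if $N\le5$.
\item[f)] (Severi, B. Segre, see \cite{Rg}.) A threefold swept out by a three-dimensional family of lines is a quadric or is swept out by planes.
\item[g)] (\cite[I.2]{Z}.) The closure of a general fibre of the Gauss map of $Y$ is a linear space.
\item[h)] (\cite{Ro}.) A smooth surface on a quadric of $\PP^4$ is a complete intersection or is linked to a plane. Hence it is arithmetically Cohen--Macaulay.
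\end{enumerate}
\end{theo}

\subsection{DIRECT IMAGES}
\begin{theo}[{\cite[2.1 and 7.6]{Ko}}]\label{kollar}
Let $g:Y\to\Sigma$ be a surjective morphism with connected fibres from a smooth projective variety to a normal projective variety of dimension $\dim Y-1$. Let $\Sigma'\to\Sigma$ be a resolution and let $A$ be ample on $\Sigma$. Then $H^1(Y,K_Y+A)\cong H^0(\Sigma',K_{\Sigma'}+A)$.
\end{theo}

\section{Products of adjoint sections}

\subsection{THE RULED JOIN}
\begin{prop}\label{join}
Let $P$ be a nef line bundle on $X$. The multiplication map
\begin{equation}\label{mu}
\bigoplus_{\substack{a+b=k\\ a,b\ge1}}H^0(K_X+P+aL)\otimes H^0(K_X+bL)\longrightarrow H^0(2K_X+P+kL)
\end{equation}
is onto in each of the following cases:
\begin{enumerate}
\item[i)] $k\ge n+2$;
\item[ii)] $k=n+1$, and either $\dim\Sec X=2n+1$ or $P$ is big;
\item[iii)] $k=n+1$, $P=0$, $\dim\Sec X=2n$ and $n$ is odd.
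\end{enumerate}
\end{prop}

\begin{proof}
Subscripts $1,2$ denote pull-backs from the factors of $X\times X$. Let $J=\PP(L_1\oplus L_2)$, with tautological class $H$. It parametrizes pairs $[x:y]$ of vectors of the affine cone over $X$. The class $H$ is nef and big, and $K_J=K_1+K_2+L_1+L_2-2H$. Hence the source of \eqref{mu} is $H^0(K_J+P_1+kH)$.

The sections $s(x)-s(y)$ of $H$, $s\in U$, generate the ideal of $\Delta=\{[x:x]\}\cong X$, which has codimension $n+1$. The map \eqref{mu} is restriction to $\Delta$. Let $\tilde J$ be the blow up of $\Delta$, with exceptional divisor $E$, and let $h=H-E$. The same sections span $h$ and define a morphism $\tilde J\to\Sec X$, $[x:y]\mapsto[x-y]$. It is enough to show that $H^1$ vanishes for
$$K_J+P_1+kH-E=K_{\tilde J}+(n+1)h+(k-n-1)H+P_1 .$$
In cases i) and ii) the divisor added to $K_{\tilde J}$ is nef and big. When $P$ is big this holds because $\tilde J\to\Sec X\times X$ is generically finite onto its image, a general secant line not being contained in $X$.

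Consider case iii). Let $\tilde J\to\Sigma\to\Sec X$ be the Stein factorization. By Theorem \ref{kollar} we must exclude a nonzero $\rho\in H^0(K_{\Sigma'}+(n+1)h)$. The fibres of $E\to X$ map isomorphically onto the tangent spaces, so $E\to\Sigma$ is generically finite and onto by \ref{classical} d). Thus $\rho$ pulls back to a nonzero section of $K_E+(n+1)h$, which is the pull-back of $2K_X+(n+1)L$.

Project to $\PP^{2n}$ from a centre disjoint from $\Sec X$. Choose affine coordinates $z$ in which $X$ is locally the graph $\bx(u)=(u,\varphi(u))$. Write $\rho=\psi\,dz$, with $\psi$ a rational function on $\Sigma$. On $E$ use coordinates $(u,v)$, so that $z=\bx(u)+\bx'(u)v$. Up to a fixed sign, the Jacobian of this map is
$$\delta(u,v)=\det\varphi''(u)(v,\cdot),$$
a form of degree $n$ in $v$. The pull-back of $\rho$ is a function of $u$ times $du\,dv$. Therefore $\psi=\tau(u)/\delta(u,v)$ on $E$, with $\tau$ holomorphic. Fix $u,w_0$ with $\tau(u)\delta(u,w_0)\ne0$.

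For $|a|=1$ and $\epsilon$ small consider the following point of a secant line:
$$z=\frac{a^{-1}\bx(u+\epsilon aw)-a\,\bx(u+\epsilon a^{-1}w)}{a^{-1}-a}
=\Bigl(u,\ \varphi(u)-\frac{\epsilon^2}2\bigl(\varphi''(u)(w,w)+O(\epsilon)\bigr)\Bigr).$$
It extends holomorphically to $a=\pm1$, where it equals $\bx(u\pm\epsilon w)\mp\epsilon\,\bx'(u\pm\epsilon w)w$. Since $\delta(u,w_0)\neq0$, the implicit function theorem gives $w=w(a,\epsilon)$, with $w(a,0)=w_0$, such that $z$ is independent of $a$.

Now $\tilde J$ is the closure of a graph in $J\times\PP^{2n}$. For small $\epsilon\neq0$ we have therefore found a path in a fibre of $\tilde J\to\PP^{2n}$ joining the points
$$e_\pm=(u\pm\epsilon w_\pm,\ \mp\epsilon w_\pm)\in E,\qquad w_\pm=w(\pm1,\epsilon).$$
So $e_+$ and $e_-$ have the same image in $\Sigma$. The map $E\to\PP^{2n}$ is a local isomorphism at $e_\pm$, and $\Sigma$ is normal, so $E\to\Sigma$ is one too. Hence $\psi$ is regular at the common image and $\psi(e_+)=\psi(e_-)$. But $\epsilon^n\psi(e_\pm)$ tends to $(\mp1)^n\tau(u)/\delta(u,w_0)$ as $\epsilon\to0$. This is a contradiction for odd $n$.
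\end{proof}

\subsection{MOVING $L$ BETWEEN THE FACTORS}
The next two lemmas will reduce the sum in \eqref{mu} to a single term.

\begin{lemma}\label{generation}
$H^0(M+bL)=U\cdot H^0(M+(b-1)L)$ for $b\ge2$.
\end{lemma}
\begin{proof}
Cut by general hyperplanes. By Kodaira vanishing the sections of $M+(b-1)L$ lift at each step, so it suffices to prove that $U|_C\cdot H^0(K_C+(b-1)L)=H^0(K_C+bL)$ on a curve section $C$. Since $\dim U|_C\ge3$ and $h^1(K_C+(b-2)L)\le1$, this follows from \ref{green} i).
\end{proof}

The following proof combines projection from general points, as in the standard proofs of Noether's theorem, with the first order deformations of \cite{GL}.

\begin{lemma}\label{exchange}
Assume that the Albanese image of $X$ is not a curve and that $U\otimes H^1(\OO_X)\to H^1(L)$ is zero; both hold if $X$ is regular. If $G$ is a line bundle with $H^1(G)=0$, then
$$H^0(G)\cdot H^0(M+L)\subset H^0(G+L)\cdot V .$$
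\end{lemma}
\begin{proof}
Let $\xi\in H^0(G+M+L)^*=H^n(-G-nL)$ vanish on the right hand side, so that $H^0(G+L)\,\xi=0$. For $\phi\in H^0(G)$ put $\lambda=\phi\xi\in H^n(-nL)$. Then $U\lambda=0$, and we must show that $\lambda=0$.

Let $Z$ consist of $N-n$ general points. By \ref{classical} a), $W=H^0(L_Z)$ is base point free of dimension $n+1$. Moreover $L_Z^n=d-(N-n)>0$. Let $\tilde\lambda\in H^n(X_Z,-nL_Z)$ be the image of $\lambda$. As a functional, it is the restriction of $\lambda$ to $H^0(\cI_Z(M+L))$. Since $\lambda$ kills $U\cdot V$, and $U\cdot V$ surjects onto $\OO_Z$, it is enough to show that $\tilde\lambda=0$.

Consider the exact Koszul complex
$$0\to L_Z^{-n}\to W^*\otimes L_Z^{1-n}\to\dots\to\textstyle\bigwedge^nW^*\otimes\OO\to\bigwedge^{n+1}W^*\otimes L_Z\to0,$$
and let $\mathcal K$ be the kernel of its last map. Negative powers of $L_Z$ have no cohomology below degree $n$. So the connecting maps identify $H^1(\mathcal K)$ with the subspace of $H^n(L_Z^{-n})$ killed by $W$. The last map is onto on global sections, so $H^1(\mathcal K)$ injects into $\bigwedge^nW^*\otimes H^1(\OO_X)$. Let $\theta$ be the element of the latter space that corresponds to $\tilde\lambda$. If $X$ is regular we are done.

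In general take $\eta\in H^1(\OO_X)$, and let $\cP$ be the corresponding deformation of $\OO_X$ over $\CC[\epsilon]/(\epsilon^2)$. By hypothesis a basis of $W$ lifts to sections of $L\otimes\cP$. The lifts can be made to vanish on $Z$, because $U$ surjects onto $\OO_Z$. Also $\phi$ lifts to a section $\phi_\epsilon$ of $G\otimes\cP^{-1}$. The products of these lifts lie in $H^0(G+L)[\epsilon]$. Hence the lifted basis kills
$$\phi_\epsilon\xi\in H^n\bigl((L\otimes\cP)^{-n}\otimes\cP^{n-1}\bigr).$$
Repeating the construction with the deformed Koszul complex, tensored by $\cP^{n-1}$, we find that the components of $\theta$ lift to $H^1(\cP^{n-1})$. This means that $(n-1)\eta\cup\theta=0$.

If $\theta\ne0$, Hodge symmetry now gives a nonzero holomorphic $1$-form whose wedge product with every holomorphic $1$-form vanishes. The Albanese image would then be a curve.
\end{proof}

\section{Varieties mapped to $\PP^4$ and $\PP^5$}\label{small}

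In this section $X$ is regular, and $L$ is only assumed ample and spanned. The complete system $|L|$ defines a finite map $\pi:X\to\PP^r$, which is assumed birational onto its image. Let
$$B=X\times_{\PP^r}X,\qquad\cM=(M\boxtimes M)|_B .$$
A superscript $\pm$ denotes an eigenspace for the exchange of two factors.

\begin{prop}\label{fibre}
\leavevmode
\begin{enumerate}
\item[a)] Let $n=2$, $r=4$, and assume that $\pi(X)$ lies on no quadric. Then $S^2V\to H^0(\cM)^+$ is onto and $H^1(\cM)^+=0$.
\item[b)] Let $n=2$, $r=5$. Assume that $\pi(X)$ lies on no quadric and that no quartic is singular along it. Then the image of the restriction $H^0(\cM)^+\to H^0(2M)$ to the diagonal is $V^2$.
\item[c)] Let $n=3$, $r=5$, and let $\pi$ be an embedding. Then \eqref{mu} is onto for $P=0$, $k=4$.
\end{enumerate}
\end{prop}

Let $R$ be the coordinate ring of $\PP^r$, $\mathfrak m$ its irrelevant ideal, $I$ the ideal of $\pi(X)$, and $c=r-n$. Put
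$$\Omega=\bigoplus_{b\ge1}H^0(K_X+bL),\qquad\sA=\mathbf R\mathrm{Hom}_R(\Omega,R(-r-1))[c],\qquad\sB=\sA\Lot_R\sA .$$
The complex $\sA$ sheafifies to $\cA=\pi_*\OO_X$. By local duality and Kodaira vanishing,
$$H^i(\sA)=\bigoplus_{m\ge0}H^i(X,mL).$$
The section $1$ gives a map $R\to\sA$; let $\bar\sA$ be its cone, so that $H^{-1}(\bar\sA)=I$. Represent $\sA$ by a free complex in which $R$ is termwise a direct summand. The subcomplex $\sA\otimes1+1\otimes\sA$ of $\sB$ has quotient $\bar\sA\otimes\bar\sA$. Its even and odd parts are identified with $\sA$ and $\bar\sA$ by $a\mapsto a\otimes1\pm1\otimes a$.

\begin{lemma}\label{weight}
The maps $H^i(\sA)_m\to H^i(\sB^+)_m$ and $H^i(\bar\sA)_m\to H^i(\sB^-)_m$ are onto if $I_2=0$ and $i+m\le3$. In case {\rm c)} they are onto for $(i,m)=(1,2)$ even if $I_2\ne0$.
\end{lemma}
\begin{proof}
We show that $H^i(\bar\sA\otimes\bar\sA)_m=0$. Call $i+m$ the \emph{weight} of an element of cohomological degree $i$ and internal degree $m$. Because $|L|$ is complete and $X$ is regular, the only cohomology of $\bar\sA$ of weight at most one is $I_2$. The generators of a minimal free model of $\bar\sA$ in bidegree $(i,m)$ are computed, through the Koszul complex, from the spaces $\bigwedge^jR_1\otimes H^{i+j}(\bar\sA)_{m-j}$. If $I_2=0$, all generators therefore have weight at least two. Then every term of the tensor square has weight at least four.

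Suppose $I_2\ne0$ in case c). By \ref{classical} h) a general hyperplane section is arithmetically Cohen--Macaulay, whence $H^2(\OO_X)=0$. So the generators of internal degree zero have weight three. Those of weight one have internal degree at least two. Again no product of two generators has weight at most three and internal degree at most two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Let $k=2n-2$ and $\sD=(\Omega\Lot_R\Omega)^+$. Let $\cD$ be the sheafification of $\sD$, and let $\cH$ be its cohomology sheaf in degree zero. Then $H^i(\cH(k))=H^i(\cM)^+$. Since $\sD$ has no cohomology in positive degree,
\begin{gather*}
H^0(\sD)_k\to\mathbb H^0(\cD(k))\to H^1_{\mathfrak m}(\sD)_k\to0\quad\text{is exact},\\
\mathbb H^1(\cD(k))=H^2_{\mathfrak m}(\sD)_k .
\end{gather*}
For $n=2$ we have $H^0(\sD)_2=S^2V$.

For a complex $\mathcal G$ on $\PP^r$ write $\mathcal G^\vee=\mathbf R\mathcal Hom(\mathcal G,\omega_{\PP^r}^{2})[2c]$. The shift by $c$ in each factor multiplies the exchange by $\varepsilon=(-1)^c$. Hence $\cD^\vee=(\cA\Lot\cA)^\varepsilon$. Put $i=2n-r$ and $m=r+1-k$, so that $i+m=3$. Serre duality and local duality give
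$$\mathbb H^0(\mathcal G(k))^*=\mathbb H^i(\mathcal G^\vee(m)),\qquad H^j_{\mathfrak m}(\sD)_k^*=H^{i+1-j}(\sB^\varepsilon)_m .$$
Together with Lemma \ref{weight} this yields:
\begin{itemize}
\item[$(*)$] A functional on $\mathbb H^0(\cD(k))$ which kills $H^0(\sD)_k$, viewed in $\mathbb H^i(\cA\Lot\cA(m))$, is the image of $a\otimes1+\varepsilon\,1\otimes a$. Here $a\in H^i(\sA)_m$ if $c=2$, and $a\in H^i(\bar\sA)_m$ if $c=3$.
\end{itemize}

Where $\pi$ is an embedding, $\mathcal Tor_j(\omega_X,\omega_X)=\bigwedge^jN^*_{X}\otimes\omega_X^2$, and the exchange acts on it by $(-1)^j$. For $n=2$ the cohomology sheaf of $\cD$ in degree $-1$ is therefore supported in dimension at most one. All the others are supported in dimension at most two. So
\begin{equation}\label{edge}
\mathbb H^j(\cD(k))\to H^j(\cH(k))
\end{equation}
is onto for $j=0,1$. In case c), $\cD$ has two cohomology sheaves, both line bundles on $X$. Dualizing gives a triangle $\cH^\vee\to(\cA\Lot\cA)^+\to\cA$, which is split by $a\mapsto\frac12(a\otimes1+1\otimes a)$. Hence \eqref{edge} is again onto for $j=0$.

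\emph{Cases {\rm a)} and {\rm c)}.} Let $\xi$ be a functional on $H^0(\cH(k))$ which kills $H^0(\sD)_k$. By $(*)$ its pull-back to $\mathbb H^0(\cD(k))$ comes from some $a\in H^i(X,mL)$. The multiplication $\cA\Lot\cA\to\cA$ sends it to $2a$.

On the other hand the composite $\cH^\vee\to\cA\Lot\cA\to\cA$ is zero. Indeed $\cH^\vee$ lies in degrees $\le0$, its cohomology in degree zero has finite support, and $\cA$ has no subsheaf with finite support. Therefore $a=0$, and $\xi=0$ by \eqref{edge}. This proves c) and the first claim of a). In case a), $\mathbb H^1(\cD(2))^*=H^{-1}(\sB^+)_3$ is a quotient of $H^{-1}(\sA)_3=0$. This proves the second claim.

\emph{Case {\rm b)}.} Otherwise some $\xi\in H^0(2M)^*$ kills $V^2$ and has nonzero pull-back to $\mathbb H^0(\cD(2))$. By $(*)$ this pull-back comes from a nonzero $f\in H^{-1}(\bar\sA)_4=I_4$. It also comes from the hypercohomology of $(\pi_*\omega_X^2)^\vee$, which is a sheaf placed in degree $-3$. Hence its image in $H^0(\mathcal Tor_1(\cA,\cA)(4))$ is zero. Where $\pi$ is an embedding, this image is the class of $f$ in the conormal bundle. So $f$ is singular along $\pi(X)$, contrary to the hypothesis.
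\end{proof}

\section{Regular surfaces}\label{surfaces}

In this section $S$ is a regular surface and $M=K_S+L$. Only quadratic normality is in question.

\begin{lemma}\label{higher}
$V\cdot H^0(jM)=H^0((j+1)M)$ for $j\ge2$.
\end{lemma}
\begin{proof}
By the Koszul complex of $V$ it suffices that $H^1((j-1)M)=H^2((j-2)M)=0$. This holds unless $j=2$ and $p_g>0$. In that case $M$ is big, so a general $D\in|M|$ is smooth and connected. The sectional genus satisfies $2g-2\ge d\ge4$. Hence
$$h^1(M|_D)=p_g\le p_g+g-3=h^0(M|_D)-2,$$
and \ref{green} i) gives the assertion on $D$. Sections of $M|_D$ and $2M|_D$ lift to $S$, and the lemma follows.
\end{proof}

For $N=3$ clearly $V^2=H^0(2M)$. From now on $N\ge4$ and $M\neq\OO_S$. Then $g\ge2$, so $d\ge N+1$ by Castelnuovo's bound.

\subsection{SURFACES ON A THREEFOLD OF MINIMAL DEGREE}

\begin{prop}\label{minimal}
Let $S$ lie on a threefold $Y$ of minimal degree. Then $V^2=H^0(2M)$ unless $(S,L)$ is one of the first three pairs in Theorem \ref{main}.
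\end{prop}
\begin{proof}
If $Y$ is a smooth quadric, $S$ is a complete intersection and the claim is clear.

\emph{Case 1: $Y=\PP(1,1,1,2)$ is the Veronese cone.} The surface $S$ misses the vertex. Otherwise, $S$ being smooth, its preimage in the local double cover $\CC^3$ would be a hypersurface with two branches meeting in one point only. So $S$ has an equation $z^m+\cdots$, where $z$ has weight two, and $M=\OO(2m-3)$ with $m\ge2$. The space $H^0(2M)$ is spanned by monomials of degree at most $m-1$ in $z$. Those of degree at most $2(m-2)$ in $z$ lie in $V^2$. This settles $m\ge3$. For $m=2$ we get the second pair.

\emph{Case 2: $Y$ is a scroll.} It is the image of $\PP=\PP(\OO(a_0)\oplus\OO(a_1)\oplus\OO(a_2))$, where $0\le a_0\le a_1\le a_2$ and $a=\sum a_i\ge2$. Let $H$ be the hyperplane class, $F$ the fibre, and $S'\sim mH+bF$ the strict transform of $S$. Then $S'$ is the graph of a pencil of plane curves on $S$.

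The general member of the pencil is smooth at each base point, since otherwise its plane would be the fixed tangent plane there. So $S'$ is locally the blow up of an ideal $(x,y^s)$ and has canonical singularities. Thus $H^0(S,jM)=H^0(S',jM')$, where
$$M'=K_\PP+S'+H=(m-2)H+(a+b-2)F.$$
As $K_\PP+H$ has no cohomology, $V=H^0(\PP,M')$ and $H^1(\PP,M')=H^1(S',M')=0$. Hence $m\ge2$ and
$$\delta:=(m-2)a_0+a+b-2\ge-1.$$
The restriction $H^0(\PP,2M')\to H^0(S',2M')$ is onto if $H^1(2M'-S')=0$. This vanishing holds if $m\le3$, or if
\begin{equation}\label{restr}
\delta+a_1+a_2-a_0\ge1 .
\end{equation}
If $\delta\ge0$, then \eqref{restr} holds and every monomial section of $2M'$ is a product of two sections of $M'$. So assume $\delta=-1$. Then $m\ge3$, because $V\ne0$.

In the equation of $S'$, the coefficient of $x_0^ix_1^jx_2^k$ is a binary form of degree $b+ia_0+ja_1+ka_2$. The surface $S'$ is irreducible, and is not singular along the whole curve $\sigma=\{x_1=x_2=0\}$. Therefore
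$$b+ma_1\ge0,\qquad\beta:=b+(m-1)a_0+a_2\ge0 .$$
If $a_1=0$, then $b\ge0$ and $\delta\ge0$. Since $\delta=\beta+a_1-2$, we get $a_1=1$ and $\beta=0$. If $a_0=1$, then $a_2=1$ and $b=-m$. In that case $S$ is the product of $\PP^1$ with a plane curve of degree $m$, and is irregular. Hence
$$a_0=0,\qquad b=-a_2,\qquad 1\le a_2\le m,\qquad M'=(m-2)H-F,$$
and \eqref{restr} holds.

Monomial sections of $2M'$ of degree at least two in $x_1,x_2$ lie in $V^2$. The only others are $x_0^{2m-5}x_2$ times binary forms of degree $a_2-2$. We may thus assume $a_2\ge2$. The equation of $S'$ is then $x_0^{m-1}x_2$ plus terms of degree at least two in $x_1,x_2$. For $m\ge4$ it eliminates the remaining monomials.

Finally let $m=3$. Then $K_{S'}=-F$, and $S'\to S$ is the contraction of the $(-1)$-curve $\sigma$. So $-K_S=F+\sigma$, $K_S^2=1$ and $d=2a_2+3$. Look at the divisor of $x_2$ on $S'$. For $a_2=3$ it is $3\sigma$, so $L=-3K_S$, the first pair. For $a_2=2$ it is given by $x_1^2(cx_0+\ell x_1)=0$, with $c$ constant. Here $c\ne0$, since otherwise $L=-3K_S$ and $d=9$. So $L=-2K_S+E$, where $E$ is a $(-1)$-curve disjoint from $\sigma$. Contracting $E$ gives the third pair.
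\end{proof}

\subsection{INNER PROJECTIONS}
In this subsection \emph{$S$ lies on no threefold of minimal degree.} Let $Z=\{p_1,\dots,p_t\}$ be general, $t\le N-4$. By \ref{classical} a), $|L_Z|$ defines a morphism $\pi_Z:S_Z\to\PP^{N-t}$.

\begin{lemma}\label{plane}
$S$ is not covered by plane curves, lines included. For general $p$, the set $T_p\cap S$ is finite.
\end{lemma}
\begin{proof}
If plane curves $C$ cover $S$, then $h^0(C)\ge2$ by regularity, and $h^0(L-C)\ge N-2$. Multiplication gives a $1$-generic $2\times(N-2)$ matrix of linear forms. Its minors define a three-dimensional rational normal scroll containing $S$ \cite{EH}. For the second claim, a curve in $T_p\cap S$ cannot move with $p$ by the first. It cannot be fixed, because $S$ is not a cone.
\end{proof}

\begin{lemma}\label{noquadric}
For $t=N-4$, the surface $\pi_Z(S_Z)\subset\PP^4$ lies on no quadric.
\end{lemma}
\begin{proof}
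For $N=4$ this is our assumption. Let $N\ge5$ and suppose the contrary. Put $e=N-2$, and let $\Gamma\subset\PP^e$ be a general section of $S$ by two hyperplanes $s_1,s_2$. It consists of $d\ge e+3$ points in uniform position. Its projection from any $e-2$ of them lies on a conic.

Let $\gamma$ be the rational normal curve through $q_1,\dots,q_{e+3}\in\Gamma$. For $i<j\le e$, project from $\{q_1,\dots,q_e\}\setminus\{q_i,q_j\}$. The conic has five points in common with the image of $\gamma$, so it equals that image. The cone $Q_{ij}$ over it thus contains $\Gamma\cup\gamma$. On the hyperplane $\spn{q_1,\dots,q_e}$ the equation of $Q_{ij}$ is $x_ix_j$. Hence these $\binom e2$ quadrics are independent and span the quadrics through $\gamma$. So $\Gamma\subset\gamma$, and $K_{e-1,1}(\Gamma)\supset K_{e-1,1}(\gamma)\ne0$.

The sequence $s_1,s_2$ is regular on $\bigoplus H^0(jL)$. Since $H^1(\OO_S)=0$, the quotient injects in degree two into $H^0(\OO_\Gamma(2))$. Therefore $K_{e-1,1}(S,L)=K_{e-1,1}(\Gamma)\ne0$, against \ref{green} ii).
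\end{proof}

Let $N\ge5$. For general $p$, consider the closure in $Bl_pS\times Bl_pS$ of the set of pairs $(x,y)$ such that $p,x,y$ are distinct and collinear. It has dimension at most one, by the trisecant lemma and Lemma \ref{plane}. Let $D_p$ be the reduced union, possibly empty, of its one-dimensional components.

\begin{lemma}\label{double}
The map $\pi_Z$ is finite and birational, and is an immersion outside a finite set. As a set, $B=S_Z\times_{\PP^{N-t}}S_Z$ is the union of the diagonal, the curves $D_p$ for $p\in Z$, and finitely many points. For $(x,y)$ general in a component of $D_p$ one has $\dim\spn{T_p,T_x,T_y}\le4$.
\end{lemma}
\begin{proof}
We study the subschemes $\zeta\subset S_Z$ of length two that are mapped to a point.

First, only finitely many of them meet $E_{p_1}$. By \ref{classical} b), projection from $T_{p_1}$ maps $S$ onto a surface $S_1\subset\PP^{N-3}$. The span $\Lambda$ of the images of $p_2,\dots,p_t$ meets $S_1$ in these reduced points only, because $t-1\le N-5$. Together with Lemma \ref{plane}, this shows that the preimage of the line $\pi_Z(E_{p_1})$ is $E_{p_1}$ plus a finite set. A nonzero value of the second fundamental form at $p_1$ is a point of $S_1$ which does not depend on $p_2,\dots,p_t$, so it is not in $\Lambda$. Hence some hyperplane section through $Z$ has multiplicity exactly two at $p_1$. So $\pi_Z$, which embeds $E_{p_1}$, is an immersion at its general point. The claim follows.

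Now let $\zeta$ be general in an irreducible family of positive dimension. It lies in $S\setminus Z$, and the line $\spn\zeta$ meets $\spn Z$ in one point $z\notin\zeta$. After renumbering, $z$ lies in $\spn{p_1,\dots,p_m}$ and in the span of no proper subset.

The data $(p_1,\dots,p_m,z)$ and $(\zeta,z)$ vary in smooth varieties of dimensions $3m-1$ and $5$, which map to $\PP^N$ through $z$. The $p_i$ are general and $\zeta$ moves. So our point lies on a component of the fibre product of dimension at least $2m+1$. The images of the two differentials therefore span a space of dimension at most $(3m+4)-(2m+1)$. They contain the $T_{p_i}$, and $T_x$ for $x\in\zeta$. Hence
\begin{equation}\label{terracini}
\dim\spn{T_{p_1},\dots,T_{p_m},\ T_x\ (x\in\zeta)}\le m+3\le N-1 .
\end{equation}

Two general tangent planes span a $\PP^5$. As long as the span has codimension at least two, projection from it is nonconstant on $S$, so the next tangent plane raises the dimension by at least two. For $m\ge2$ this gives $2m+1\le m+3$. Then $m=2$, $N\ge6$ and $T_x\subset\spn{T_{p_1},T_{p_2}}$. This contradicts \ref{classical} c), by our assumption and Lemma \ref{plane}.

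So $m=1$ and $z=p_1$. If $\zeta$ were nonreduced, the tangent lines meeting $S$ at a further point would form a family of dimension three. They would include the general tangent line, and the general $T_x\cap S$ would be infinite. Thus $\zeta$ comes from $D_{p_1}$. In particular no curve is contracted, as that would give a two-dimensional family. All the assertions follow, the last one from \eqref{terracini}.
\end{proof}

\begin{lemma}\label{fourfold}
Suppose $D_p\neq\emptyset$ and choose a component. As $p$ varies, the lines $\spn{x,y}$ sweep out a fourfold $Y$. Its tangent space at a general point of a general such line is $\spn{T_x,T_y}$. This $\PP^4$ is not constant along the component of $D_p$.
\end{lemma}
\begin{proof}
The lines form a three-dimensional family, and $Y\supset S$. By \ref{classical} f) and Lemma \ref{plane}, $\dim Y=4$. Its tangent space is contained in $\spn{T_x,T_y}$ by Terracini's lemma, and equals it by Lemma \ref{double}.

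Suppose it is constant along the component. The corresponding cone with vertex $p$ then lies in a general fibre $F$ of the Gauss map of $Y$. By \ref{classical} g), $F$ is a linear space, of dimension two or three.

If $\dim F=2$, then $x$ and $y$ describe plane curves. These cannot vary with $p$, by Lemma \ref{plane}. The lines then depend on only two parameters, a contradiction.

If $\dim F=3$, the spaces $F$ form a one-parameter family. So $F$ is filled by a two-dimensional family of our lines. As $\dim(F\cap S)\le1$, $F$ is the join of two curves, of which $x$ and $y$ are general points. But the tangent lines to these curves at $x$ and $y$ lie in a tangent plane of the cone with vertex $p$. By Terracini's lemma the join has dimension at most two, a contradiction.
\end{proof}

Let $\cI_\Delta$ be the ideal of the diagonal. Define
$$c_p=\dim H^1\bigl(\cI_\Delta\OO_{D_p}\otimes(M\boxtimes M)\bigr)^+ .$$
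This number depends only on $p$.

\begin{lemma}\label{count}
$\dim H^1(B,\cI_\Delta\cM)^+=\sum_{p\in Z}c_p$.
\end{lemma}
\begin{proof}
Let $p\neq p'$ be points of $Z$. The projections of $D_p$ to $S$ avoid $p'$, so blowing up $p'$ does not change $D_p$. The curves $D_p$ and $D_{p'}$ are disjoint. Indeed a common point off the diagonal would make $\spn{p,p'}$ a trisecant. A common point $(x,x)$ would give $p'\in T_x$, with $x$ in a finite set determined by $p$.

For $(x,y)$ general in a component of $D_p$, the space $\spn{T_x,T_y}$ is a $\PP^4$ through $p$. The other $t-1\le N-5$ points of $Z$ are independent modulo it. So the images of $d\pi_Z$ at $x$ and $y$ span a space of dimension three, and $B$ is a smooth curve at $(x,y)$. By Lemma \ref{double}, $B$ is then reduced outside a finite set. Hence $\cI_\Delta\OO_B\to\bigoplus_p\cI_\Delta\OO_{D_p}$ is onto, with kernel of finite length.
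\end{proof}

\begin{lemma}\label{hessian}
Suppose $D_p\ne\emptyset$ for general $p$. Let $t=N-5$ and $\bar S=\pi_Z(S_Z)\subset\PP^5$. Then $\bar S$ lies on no quadric. If a quartic is singular along $\bar S$, then $-2K_{S_Z}$ is effective.
\end{lemma}
\begin{proof}
Take a general triple $(p,x,y)$ as in Lemma \ref{fourfold}. The space $\spn Z$ is disjoint from any given $\PP^5$. So $Y$ projects onto a hypersurface $\bar Y$, swept out by trisecants of $\bar S$. Its tangent hyperplane $\nu$ is constant along the trisecant, and varies when $(x,y)$ moves in $D_p$.

A quadric containing $\bar S$ is irreducible and contains the trisecants, so it equals $\bar Y$. It is smooth at the general point $p$ of $\bar S$, and $\nu$ is its tangent hyperplane there. This is impossible because $\nu$ varies.

Let $f$ be a quartic singular along $\bar S$. It vanishes on $\bar Y$, and does so to order one since $\deg\bar Y\ge3$. On the trisecant, $df=b\,\nu$ for a nonzero binary cubic $b$. This cubic vanishes at $p,x,y$, so its zero at $p$ is simple. Let $q$ be the Hessian form of $f$ at $p$. Differentiating along the line shows that $q(x,\cdot)$ is a nonzero multiple of $\nu$, and that $q(x,x)=0$. The quadric $q=0$ thus has infinitely many tangent hyperplanes, so $q$ has rank at least three.

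On the open set where $\pi_Z$ is an immersion, let $\mathcal N$ be the normal bundle. It has rank three and determinant $K_{S_Z}+6L_Z$. The Hessian of $f$ is a section of $S^2\mathcal N^*\otimes L_Z^4$, and we have shown that it is generically nondegenerate. Its determinant is a nonzero section of $-2K_{S_Z}$. This section extends over the finitely many remaining points.
\end{proof}

\subsection{PROOF OF THEOREM \ref{main} FOR $n=2$}
Let $\kappa=\dim H^0(2M)/V^2$ and assume $\kappa>0$. By Proposition \ref{minimal} we may suppose that $S$ lies on no threefold of minimal degree. We use the sequence
\begin{equation}\label{diag}
0\to\cI_\Delta\cM\to\cM\to\OO_\Delta(2M)\to0
\end{equation}
for two inner projections.

First let $|Z|=N-4$. Proposition \ref{fibre} a) applies to $\pi_Z$ by Lemmas \ref{noquadric} and \ref{double}. If $N=4$, it gives $\kappa=0$. So $N\ge5$, and \eqref{diag} and Lemma \ref{count} give
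$$\kappa=\sum_{p\in Z}c_p .$$
Choose $p\in Z$ with $c_p>0$; in particular $D_p\ne\emptyset$. Let $Z'=Z\setminus\{p\}$. By Lemma \ref{hessian} the image of $\pi_{Z'}$ in $\PP^5$ lies on no quadric. If no quartic were singular along it, Proposition \ref{fibre} b), \eqref{diag} and Lemma \ref{count} would give
$$\kappa\le\sum_{p'\in Z'}c_{p'}=\kappa-c_p .$$
Hence such a quartic exists, and $-2K_{S_{Z'}}$ is effective.

Put $L'=L_{Z'}$, which is ample, and $d'=L'^2$. A general $C\in|L'|$ has genus $g$ with $2g-2\le d'$. Since the image lies on no quadric,
$$21\le h^0(2L')\le h^0(L')+h^0(2L'|_C)=7+2d'-g .$$
By regularity, $5=h^0(L'|_C)\ge d'+1-g$. These three inequalities force $d'=10$ and $g=6$. Then $K_{S_{Z'}}\cdot L'=0$, so $2K_{S_{Z'}}=0$. In particular $S_{Z'}$ is minimal, so $Z'=\emptyset$ and $N=5$. Riemann--Roch gives $\chi(\OO_S)=1$. Thus $S$ is an Enriques surface of degree ten.

On such a surface $M$ is very ample together with $L$, very ampleness being a numerical property there (see \cite{DR}), and $\dim S^2V=h^0(2M)=21$. So $\kappa>0$ exactly when the adjoint model lies on a quadric, that is, when $L$ is a Cayley polarization.

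For the first pair of the table $\dim S^2V=10$ and $h^0(2M)=11$. For the second and third these numbers are $6$ and $7$. With Lemma \ref{higher}, this completes the proof. \qed

\section{Varieties of dimension $n\ge3$}

Theorem \ref{irregular} and the rest of Theorem \ref{main} are proved together. Hypersurfaces are trivial, so let $N\ge n+2$.

\begin{lemma}\label{sum}
Under the hypotheses of either theorem, with $n\ge3$, one has
$$H^0((j+1)M+bL)=\sum_{c\in\mathbb Z}H^0(jM+cL)\cdot H^0(M+(b-c)L)$$
for all $j\ge1$ and $b\ge0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{join} with $P=(j-1)M$ and $k=2n-2+b$. Case i) covers everything except $n=3$, $b=0$, which we now assume.

Let $j=1$. If $N\ge6$, then case ii) or iii) applies by \ref{classical} e). If $N=5$, then $X$ is regular and Proposition \ref{fibre} c) applies.

Let $j\ge2$. If $M$ is big, use case ii). Otherwise $X$ is regular by hypothesis, and so is a general $S\in|L|$. For $i\ge1$ we have $H^0(iM-L)=0$ because $M$ is not big, and $H^1(iM-L)=0$ by Kodaira vanishing. So $M$ and $M|_S=K_S+L$ have the same section ring, and Lemma \ref{higher} applies.
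\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{irregular} for $n\ge3$]
We show by induction on $j\ge1$ that
\begin{equation}\label{goal}
H^0((j+1)M+bL)=V\cdot H^0(jM+bL)\qquad\text{for all }b\ge0 .
\end{equation}
The case $b=0$ is normal generation.

The bundle $G=jM+(b-1)L=K_X+(j-1)M+(n-2+b)L$ has $H^1(G)=0$. By Lemma \ref{exchange}, the right hand side of \eqref{goal} contains $H^0(G)\cdot H^0(M+L)$. We check that it contains each term of the sum in Lemma \ref{sum}. This is clear for $c=b$.

If $c<b$, Lemma \ref{generation} gives $H^0(M+(b-c)L)=U^{b-c-1}\cdot H^0(M+L)$. So the term lies in $H^0(G)\cdot H^0(M+L)$.

If $c>b$ and $j=1$, the same argument applies with the two factors exchanged. If $c>b$ and $j\ge2$, then $H^0(jM+cL)=V\cdot H^0((j-1)M+cL)$ by induction. In both cases the term lies in $V\cdot H^0(jM+bL)$.
\end{proof}

\section{The remaining irregular cases}\label{open}

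Theorem \ref{irregular} does not extend to surfaces. An abelian surface of degree ten in $\PP^4$ satisfies its other hypotheses, but has $\dim S^2V=15$ and $h^0(2M)=20$. The irregular surfaces with a non projectively normal adjoint embedding, among them the candidate of \cite{BD}, remain to be classified.

For $n\ge3$ and $M$ big, the hypotheses on $H^1(\OO_X)$ enter only through Lemma \ref{exchange}. The conclusion of that lemma is immediate when $U\cdot V=H^0(M+L)$. So an irregular example of dimension at least three, if there is one, must fail the hypotheses of Theorem \ref{irregular}, and the map
$$H^0(L)\otimes H^0(K_X+(n-1)L)\to H^0(K_X+nL)$$
must fail to be onto for it. No such example is known to us.

\begin{thebibliography}{BEL}
\bibitem[AS]{AS} M. Andreatta, A. J. Sommese, \emph{On the projective normality of the adjunction bundles}, Comment. Math. Helv. 66 (1991), 362--367.
\bibitem[BL]{BL} P. Bangere, J. Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, Duke Math. J. 174 (2025), 473--499.
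\bibitem[BEL]{BEL} A. Bertram, L. Ein, R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991), 587--602.
\bibitem[BD]{BD} G. M. Besana, S. Di Rocco, \emph{On the projective normality of smooth surfaces of degree nine}, arXiv:alg-geom/9710009.
\bibitem[CP]{CP} F. Caucci, J. Park, \emph{Counterexamples to Mukai's conjecture on syzygies of algebraic varieties}, arXiv:2612.39869.
\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.
\bibitem[CV]{CV} A. Conte, A. Verra, \emph{Reye constructions for nodal Enriques surfaces}, Trans. Amer. Math. Soc. 336 (1993), 79--100.
\bibitem[DR]{DR} I. Dolgachev, I. Reider, \emph{On rank $2$ vector bundles with $c_1^2=10$ and $c_2=3$ on Enriques surfaces}, Lecture Notes in Math. 1479, Springer, 1991, 39--49.
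\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67.
\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46 (1987), 3--13.
\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.
\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem[Rg]{Rg} E. Rogora, \emph{Varieties with many lines}, Manuscripta Math. 82 (1994), 207--226.
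\bibitem[Ro]{Ro} L. Roth, \emph{On the projective classification of surfaces}, Proc. London Math. Soc. 42 (1937), 142--170.
\bibitem[SV]{SV} A. J. Sommese, A. Van de Ven, \emph{On the adjunction mapping}, Math. Ann. 278 (1987), 593--603.
\bibitem[Z]{Z} F. L. Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
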